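\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\md}{\,{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Oe}{\mathcal O_{\exp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Superconducting/normal junctions with rough interface]
{Optimal interface regularity for the asymptotics of a superconducting/normal junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Ginzburg-Landau energy of a planar superconductor surrounded by a normal metal, without applied field. For a $C^4$ interface and a large Ginzburg-Landau parameter $1/\varepsilon$, Kachmar found the boundary layer profile of the minimizer and a two-term expansion of its energy. We determine exactly which rectifiable interfaces obey each of these two laws. The profile is valid if and only if the interface is asymptotically flat. The energy expansion is valid if and only if the unit tangent satisfies $\|\tau(\cdot+h)-\tau\|_{L^2}^2=o(h)$. In particular it holds in the class $C^{1,\alpha}$ for $\alpha>1/2$ and can fail for $\alpha=1/2$. For every chord-arc interface we obtain matching upper and lower bounds on the remainder. We also compute the third term of the expansion under the optimal hypothesis of square integrable curvature.
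\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega_1,\Omega\subset\R^2\simeq\mathbb C$ be non-empty bounded open sets with $\overline\Omega_1\subset\Omega$, and put $\Omega_2=\Omega\setminus\overline\Omega_1$. A superconductor occupies $\Omega_1$ and a normal metal occupies $\Omega_2$. Without applied field, the Ginzburg-Landau energy of the junction reduces (see \cite{Ka}) to
\begin{equation}\label{energy}
\G_\varepsilon(u)=\int_{\Omega_1}\Big(|\nabla u|^2+\frac{(1-u^2)^2}{2\varepsilon^2}\Big)\md x
+\int_{\Omega_2}\Big(\frac1m|\nabla u|^2+\frac a{\varepsilon^2}u^2\Big)\md x,
\end{equation}
where $u\in H^1(\Omega;\R)$ and $a,m>0$ are fixed. This functional has a unique non-negative minimizer $u_\varepsilon$ (Proposition~\ref{stab}). For smooth domains and small $\varepsilon$, it is the positive solution of the generalized Ginzburg-Landau equation studied in \cite{Ka}.

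Our only standing assumption is that
\begin{center}
\emph{$\Gamma=\partial\Omega_1=\partial\overline\Omega_1$ is a finite union of disjoint rectifiable Jordan curves.}
\end{center}
Nothing is required of $\partial\Omega$. We parametrize each curve by arc length, $s\mapsto z(s)$, with $\Omega_1$ on its left. The unit tangent $\tau=z'$ exists almost everywhere. The Euler characteristic $\chi$ of $\Omega_1$ is the number of counterclockwise curves minus the number of clockwise ones. We write $|\Gamma|$ for the length of $\Gamma$, and $d$ for the signed distance to $\Gamma$, positive in $\Omega_1$.

Let $\gamma=\sqrt{a/m}$, and let $A\in(0,1)$ solve $1-A^2=\sqrt2\,\gamma A$. The profile of a flat junction and its energy density are
\[
U(t)=\begin{cases}\tanh\big(\frac t{\sqrt2}+\operatorname{artanh}A\big),&t\ge0,\\ A\,e^{\sqrt{am}\,t},&t<0,\end{cases}
\qquad
E(t)=\begin{cases}(1-U^2)^2,&t\ge0,\\ 2a\,U^2,&t<0.\end{cases}
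\]
Put $c_1=\int_\R E\md t$ and $c_2=\int_\R tE\md t$. For $\Gamma$ and $\partial\Omega$ of class $C^4$, Theorems~1.2 and~1.4 of Kachmar \cite{Ka} state that, as $\varepsilon\to0$,
\begin{gather}
\|u_\varepsilon-U(d/\varepsilon)\|_{L^\infty(\Omega)}\to0,\label{K1}\\
\G_\varepsilon(u_\varepsilon)=c_1\frac{|\Gamma|}\varepsilon-2\pi\chi\,c_2+o(1).\label{K2}
\end{gather}
We have replaced the integral of the curvature by its value $2\pi\chi$. In this form both statements make sense for every rectifiable interface, and we shall decide when they are true.

The flatness of $\Gamma$ at scale $r$ is measured by
\[
b(r)=\sup_{x\in\Gamma}\ \min_{|\xi|=1}\ \sup_{|y-x|\le r}\frac{|d(y)-\xi\cdot(y-x)|}r .
\]

\begin{thm}\label{thmA}
The convergence \eqref{K1} holds if and only if $b(r)\to0$ as $r\to0$. In particular it holds for every $C^1$ interface. If $\Gamma$ is of class $C^{1,\alpha}$ with $0<\alpha\le1$, then the norm in \eqref{K1} is $\mathcal O(\varepsilon^\alpha)$.
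\end{thm}

Our main result concerns the remainder
\[
R_\varepsilon=c_1\frac{|\Gamma|}\varepsilon-2\pi\chi\,c_2-\G_\varepsilon(u_\varepsilon).
\]
Its size is determined by
\[
\omega(h)=\sup_{|r|\le h}\int_\Gamma|\tau(s+r)-\tau(s)|^2\md s .
\]
We call $\Gamma$ \emph{$K$-chord-arc} if any two points $x,y$ of the same component are joined by an arc of length at most $K|x-y|$. The boundary of a Lipschitz domain has this property for some $K$.

\begin{thm}\label{thmB}
There are positive constants $c=c(a,m)$ and $C_K=C(a,m,K)$ with the following properties.
\begin{enumerate}
\item For every rectifiable interface, $R_\varepsilon\ge c\,\omega(\varepsilon)/\varepsilon$ for all small $\varepsilon$.
\item For every $K$-chord-arc interface, $R_\varepsilon\le C_K\,\omega(\varepsilon)/\varepsilon$ for all small $\varepsilon$.
\item A rectifiable interface satisfies \eqref{K2} if and only if $\omega(h)=o(h)$ as $h\to0$.
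\end{enumerate}
\end{thm}

\begin{cor}\label{cor}\
\begin{enumerate}
\item Let $0<\alpha<1$. If $\Gamma$ is of class $C^{1,\alpha}$, then $R_\varepsilon=\mathcal O(\varepsilon^{2\alpha-1})$, and this order is attained by some $C^{1,\alpha}$ Jordan curve. Thus \eqref{K2} holds throughout the class $C^{1,\alpha}$ if and only if $\alpha>1/2$.
\item If $\tau$ has bounded variation, for instance if $\Omega_1$ is convex, then \eqref{K2} holds if and only if $\Gamma$ is of class $C^1$.
\end{enumerate}
\end{cor}

When $\tau\in H^1(\Gamma)$, the curvature $\kappa\in L^2(\Gamma)$ is defined by $\tau'=i\kappa\tau$. These are exactly the interfaces for which the expansion continues with a term of order $\varepsilon$.

\begin{thm}\label{thmC}
If $\tau\in H^1(\Gamma)$, then
\[
\G_\varepsilon(u_\varepsilon)=c_1\frac{|\Gamma|}\varepsilon-2\pi\chi\,c_2-c_3\,\varepsilon\int_\Gamma\kappa^2\md s+o(\varepsilon),
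\]
where
\begin{equation}\label{c3}
c_3=\frac{\sqrt2\,(1-A)^2(5+4A)}{36(1+A)^2}+\frac{A^2}{8m^2\gamma}
+\frac1{\sqrt2A+\gamma}\Big(\frac{(1-A)(2+A)}{3(1+A)}+\frac A{2m}\Big)^2 .
\end{equation}
If $\tau\notin H^1(\Gamma)$, then $R_\varepsilon/\varepsilon\to+\infty$.
\end{thm}

\begin{rem}\rm
The integrals defining $c_1$ and $c_2$ are those of \cite[Section~6.1]{Ka}. Their values are (see Appendix~\ref{app})
\begin{equation}\label{c12}
c_1=\frac{\sqrt2}3(1-A)^2(2+A)+\gamma A^2,\qquad
c_2=\frac43\ln\frac2{1+A}-\frac{1-A^2}3-\frac{A^2}{2m}.
\end{equation}
The last term of each formula corrects the closed form printed in the arXiv version of \cite{Ka}. In particular $c_2$ need not be positive: for fixed $\gamma$, it is negative when $m$ is small.
\end{rem}

The closest earlier work is \cite{Ka}, which builds on the study by Lu and Pan \cite{LP} of the de\,Gennes boundary condition. Curvature corrections on regular boundaries have since been obtained for several related layers: by Correggi and Rougerie \cite{CR} in surface superconductivity, by Fonseca, Kreutz and Leoni \cite{FKL} for the Cahn-Hilliard energy with Dirichlet data, and by Lee, Moon and Yang \cite{LMY} for nonlocal Robin problems. Corners in surface superconductivity are treated in \cite{CG,CGK}, and $\int\kappa^2$ arises as a limit of nonlocal isoperimetric energies in \cite{MNS}. We know of no earlier characterization of the interfaces satisfying \eqref{K1} or \eqref{K2}, and of no two-sided remainder estimate for rough interfaces.

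The proofs in \cite{Ka} use normal coordinates and Sobolev regularity up to the interface. Neither is available here. To bound $R_\varepsilon$ from below, we compare $u_\varepsilon$ with $U(d/\varepsilon)$ by means of the inequality of Sz.-Nagy and Hartman for parallel curves \cite{SN,Ha}, in the spirit of Payne and Weinberger \cite{PW}. This shows that $R_\varepsilon$ controls both the defect in that inequality and $\Delta d$ in $H^{-1}$. The main point is that these two quantities control the oscillation of $\tau$. To bound $R_\varepsilon$ from above, we slice the energy along averaged normals, whose lengths are chosen with a maximal function.

Section~2 contains the geometric tools, and Section~3 a stability estimate for the minimizer. Theorem~\ref{thmA} is proved in Section~4, and the results on the energy in Section~5. Section~6 contains some final remarks.

\section{Preliminaries}

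\subsection{Scaling and notation}
Fix $t_0>0$ such that the components of $\Gamma$ are at distance more than $2t_0$ from each other and from $\partial\Omega$, and such that each encloses a disc of radius $2t_0$.

Unless otherwise stated, \emph{we dilate the plane by $1/\varepsilon$} and keep the names $\Omega,\Omega_1,\Omega_2,\Gamma,d,z,\tau$ for the dilated objects. The symbols $b,\omega,\kappa$ always refer to the original interface. Let $L$ be the length of the dilated interface, and put
\[
T=t_0/\varepsilon,\qquad \varpi=\frac{\omega(\varepsilon)}\varepsilon=\sup_{|r|\le1}\int_\Gamma|\tau(s+r)-\tau(s)|^2\md s .
\]
Since $\omega(Nh)\le N^2\omega(h)$ for $N\in\mathbb N$ and $\omega(1)>0$, we have
\begin{equation}\label{nontriv}
\liminf_{\varepsilon\to0}\varpi/\varepsilon>0 .
\end{equation}

Positive constants $c,C$ depend only on $a,m$, and $C_K$ also on $K$. We always take $\varepsilon$ small. How small may depend on the domains, and so may the terms $\mathcal O(\cdot)$ and $o(\cdot)$. We write $\Oe$ for a term which is $\mathcal O(e^{-c'/\varepsilon})$ for some $c'>0$. The disc of radius $r$ centered at $x$ is $B_r(x)$.

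Let $\sigma(t)=1$ and $W(t,f)=\frac12(1-f^2)^2$ for $t>0$. Let $\sigma(t)=1/m$ and $W(t,f)=af^2$ for $t<0$. In planar integrals $\sigma$ stands for $\sigma(d)$. The energy \eqref{energy} becomes
\[
\G(u)=\int_\Omega\big(\sigma|\nabla u|^2+W(d,u)\big)\md x .
\]
The flux $p=\sigma U'$ is continuous at $0$, by the choice of $A$. It is positive and Lipschitz, it decays exponentially at $\pm\infty$, and
\begin{equation}\label{ode}
p'=\tfrac12\partial_fW(t,U),\qquad |p'|\le Cp,\qquad E=\sigma U'^2+W(t,U)=2\sigma U'^2 .
\end{equation}

\subsection{Parallel curves}
Since $\Gamma$ has zero area, $|\nabla d|=1$ almost everywhere. Let $\ell(t)$ be the length of $\{d=t\}$. The coarea formula gives $\int f(d)\md x=\int f\ell\md t$.

\begin{lem}\label{parallel}
For almost every $t\in(-T,T)$, we have $D(t):=L-2\pi\chi t-\ell(t)\ge0$.
\end{lem}

\begin{proof}
It suffices to treat one counterclockwise curve, since we can change $t$ into $-t$ for the clockwise ones and add. For a smooth Jordan curve, the inequality $\ell(t)\le L-2\pi t$ holds for almost every real $t$ smaller than the inradius \cite{SN,Ha}.

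In general, let $\varphi$ map the unit disc conformally onto the interior of $\Gamma$. It extends to a homeomorphism of the closures, and the smooth curves $\varphi(\partial B_r(0))$, $r<1$, have length at most $L$ \cite[Chapters~2 and~6]{Po}. Their signed distances $d_r$ converge uniformly to $d$ as $r\to1$. Hence, for $0\le f\in C_c(-T,T)$,
\[
\int f\ell\md t=\lim_{r\to1}\int f(d_r)\md x\le\int f(t)(L-2\pi t)\md t .\qedhere
\]
\end{proof}

\subsection{A rigidity estimate}
An almost harmonic solution of the eikonal equation is almost affine, with a linear bound. The use of harmonic replacement for such an estimate is borrowed from Friesecke, James and M\"uller \cite{FJM}.

\begin{lem}\label{rigid}
Let $f$ be Lipschitz on $B_8=B_8(0)$, with $|\nabla f|=1$ almost everywhere. Let $h$ be harmonic with $f-h\in H^1_0(B_8)$, and put $\mu=\|\nabla(f-h)\|_{L^2(B_8)}$. Then there is an affine function $l$ with $|\nabla l|=1$ such that
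\[
\|f-l\|_{H^1(B_5)}+\|\one_{\{f>0\}}-\one_{\{l>0\}}\|_{L^1(B_3)}\le C\mu .
\]
\end{lem}

\begin{proof}
The function $F=\partial_1h-i\partial_2h$ is holomorphic, and $\||F|-1\|_{L^2(B_8)}\le\mu$. A sequence of such functions with $\mu\to0$ is a normal family, and all its limits have modulus one. So there is $\mu_0>0$ such that $\mu\le\mu_0$ implies $\frac12\le|F|\le2$ in $B_7$. If $\mu>\mu_0$, any $l$ with unit gradient and $l(0)=f(0)$ will do.

If $\mu\le\mu_0$, then $\ln|F|$ is harmonic in $B_7$, with $L^2$ norm at most $2\mu$. Interior estimates give $|\ln|F||+|F'/F|\le C\mu$ in $B_5$. Thus $\|\nabla f-\xi\|_{L^2(B_5)}\le C\mu$ for some unit vector $\xi$. Poincar\'e's inequality gives $l$ with $\nabla l=\xi$ and $\|f-l\|_{H^1(B_5)}\le C\mu$.

After a rotation, $l=x_2-\beta$ for a constant $\beta$. At a point of $(-3,3)^2\subset B_5$ where the two indicator functions differ, we have
\[
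|x_2-\beta|\le|f-l|\le M(x_1):=\sup_{|y|<3}|f-l|(x_1,y).
\]
These points have total area at most $2\int_{-3}^3M\md x_1\le C\|f-l\|_{H^1(B_5)}$.
\end{proof}

\subsection{Boundary coordinates}\label{coord}
In this subsection $\Gamma$ is $K$-chord-arc. The averaged tangent
\[
\hat\tau(s)=\int_{-1/2}^{1/2}\tau(s+r)\md r=z(s+\tfrac12)-z(s-\tfrac12)
\]
is Lipschitz, and $1/K\le|\hat\tau|\le1$. Define
\[
\bt=\frac{\hat\tau}{|\hat\tau|},\qquad \bn=i\bt,\qquad k=\operatorname{Im}\frac{\hat\tau'}{\hat\tau},\qquad
\lambda=\tau\cdot\bt=1-\tfrac12|\tau-\bt|^2 .
\]
Then $\bt'=k\bn$ and $\bn'=-k\bt$. Moreover
\begin{equation}\label{gpoint}
|\tau-\bt|\le2|\tau-\hat\tau|,\qquad |k(s)|\le K|\tau(s+\tfrac12)-\tau(s-\tfrac12)| .
\end{equation}
Let $g=|\tau-\bt|+|k|$, and let $g^*(s)$ be the supremum of the averages of $g$ over the arcs with endpoint $s$. Then $g\le g^*$ almost everywhere. By \eqref{gpoint} and the Hardy-Littlewood maximal inequality,
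\begin{equation}\label{max}
\int_\Gamma(g^*)^2\md s\le C_K\varpi .
\end{equation}
Selecting good points by a maximal function is a familiar device in chord-arc geometry; compare \cite{Se}. With $\delta=1/(8K)$, put
\[
S=\{g^*\le\delta\},\qquad \rho(s)=\min\{\delta/g^*(s),T\},\qquad \Phi(s,t)=z(s)+t\bn(s).
\]
Note that $\rho\ge1$ on $S$. The map $\Phi$ is locally Lipschitz, with Jacobian $\lambda-tk$.

\begin{lem}\label{chart}\
\begin{enumerate}
\item $\int_\Gamma k\md s=2\pi\chi$.
\item $\Phi$ is injective on $\{(s,t):s\in S,\ |t|<\rho(s)\}$.
\item For almost every $s\in S$, we have $\Phi(s,t)\in\Omega_1$ if $0<t<\rho(s)$, and $\Phi(s,t)\in\Omega_2$ if $-\rho(s)<t<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) is a form of Hopf's theorem on turning secants. Write a counterclockwise component as $z(s)=\varphi(e^{i\vartheta(s)})$, with $\varphi$ as in Lemma~\ref{parallel} and $\vartheta$ increasing. The loops
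\[
s\mapsto r^{-1}\big(\varphi(re^{i\vartheta(s+1/2)})-\varphi(re^{i\vartheta(s-1/2)})\big),\qquad 0<r\le1,
\]
avoid $0$. They join $\hat\tau$ to $\varphi'(0)(e^{i\vartheta(s+1/2)}-e^{i\vartheta(s-1/2)})$, which has winding number one. This component therefore contributes $2\pi$, and a clockwise one contributes $-2\pi$.

Now let $s\in S$, $s'\ne s$ and $|t|,|t'|<\rho(s)$. We claim that $\Phi(s',t')\ne\Phi(s,t)$. This is clear if $|z(s')-z(s)|\ge2\rho(s)$. Otherwise the two points lie on the same component, and $s'=s+r$ with $|r|\le2K\rho(s)$. Then
\begin{multline*}
\Phi(s',t')-\Phi(s,t)-r\bt(s)-(t'-t)\bn(s)\\
=\int_s^{s'}(\tau-\bt)+\int_s^{s'}(\bt-\bt(s))+t'(\bn(s')-\bn(s)).
\end{multline*}
Between $s$ and $s'$ we have $|\bt-\bt(s)|\le g^*(s)|r|$. The three terms on the right are thus bounded by $\delta|r|$, $2K\delta|r|$ and $\delta|r|$, whose sum is at most $|r|/2$. Hence
\begin{equation}\label{bilip}
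|\Phi(s',t')-\Phi(s,t)|\ge\tfrac12\big(r^2+(t'-t)^2\big)^{1/2},
\end{equation}
and the claim follows. It implies (2), since there we may assume $\rho(s')\le\rho(s)$.

With $t'=0$, the claim shows that the segment $\{\Phi(s,t):|t|<\rho(s)\}$ meets $\Gamma$ only at $z(s)$. For almost every $s\in S$, the curve is differentiable at $s$ and $\lambda(s)>0$. The segment then crosses $\Gamma$ transversally from right to left, so the winding number of $\Gamma$ increases by one at $t=0$. This winding number is $\one_{\Omega_1}$, which gives (3).
\end{proof}

\section{Existence, uniqueness and stability}

The next proposition uses no regularity of $\Gamma$. It rests on the convexity of the energy with respect to $u^2$, a classical idea (compare \cite{BO,LM}). From now on $v=U(d)$, and
\[
\Lambda(\psi)=\int_\Omega\nabla d\cdot\nabla\big(p(d)\psi\big)\md x,\qquad\psi\in H^1(\Omega).
\]

\begin{prop}\label{stab}
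The functional $\G$ has a unique non-negative minimizer $u$, and $u\le1$. The difference $\phi=v-u$ satisfies
\begin{equation}\label{gap}
\G(v)-\G(u)\ge c\|\phi\|_{H^1(\Omega)}^2 .
\end{equation}
Let $q=u^2+uv+v^2-1$ in $\Omega_1$ and $q=a$ in $\Omega_2$, and put
\[
\mathcal B(f,\psi)=\int_\Omega(\sigma\nabla f\cdot\nabla\psi+qf\psi)\md x.
\]
Then, for all $\psi\in H^1(\Omega)$,
\begin{equation}\label{lin}
\mathcal B(\phi,\psi)=\Lambda(\psi),\qquad \mathcal B(\psi,\psi)\ge c\|\psi\|_{H^1(\Omega)}^2 .
\end{equation}
\end{prop}

\begin{proof}
The embedding $H^1(\Omega)\subset L^4(\Omega_1)$ is compact because $\overline\Omega_1\subset\Omega$. The direct method gives a minimizer $u$, which we replace by $\min(|u|,1)$. Put
\[
Q(\psi)=\int_\Omega\sigma|\nabla\psi|^2+\int_{\Omega_1}(u^2-1)\psi^2+a\int_{\Omega_2}\psi^2 .
\]
For $\theta>0$, the function $w=(u^2+\theta\psi^2)^{1/2}$ satisfies $|\nabla w|^2\le|\nabla u|^2+\theta|\nabla\psi|^2$. Hence
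\[
0\le\G(w)-\G(u)\le\theta Q(\psi)+\frac{\theta^2}2\int_{\Omega_1}\psi^4,
\]
and letting $\theta\to0$ gives $Q\ge0$. It follows that
\begin{equation}\label{coer}
Q(\psi)+\frac{A^2}2\int_{\Omega_1}\psi^2\ge\frac{A^2}4\Big(Q(\psi)+2\int_{\Omega_1}\psi^2\Big)\ge c\|\psi\|_{H^1(\Omega)}^2 .
\end{equation}
The Euler-Lagrange equation gives, for every $w\in H^1(\Omega)$,
\[
\G(w)-\G(u)=Q(w-u)+\frac12\int_{\Omega_1}(w+u)^2(w-u)^2 .
\]
If $w$ is another non-negative minimizer, this forces $w=u$ first in $\Omega_1$ and then in $\Omega_2$. Taking $w=v$, and using \eqref{coer} and $v\ge A$ in $\Omega_1$, we get \eqref{gap}.

By \eqref{ode} and $|\nabla d|=1$, we have $\Lambda=\frac12\G'(v)=\frac12(\G'(v)-\G'(u))=\mathcal B(\phi,\cdot)$. Finally $\mathcal B(\psi,\psi)=Q(\psi)+\int_{\Omega_1}v(u+v)\psi^2$, so \eqref{coer} completes the proof.
\end{proof}

Since $|\operatorname{div}(\sigma\nabla u)|\le C$, the function $u$ is continuous in $\Omega$ by the De\,Giorgi-Nash theorem. It is smooth in $\Omega\setminus\Gamma$.

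\section{Asymptotic behavior}

We first estimate $\phi$ uniformly in terms of the geometric quantity
\[
\mu_\varepsilon=\sup_{x\in\R^2}\ \min_{|\xi|=1}\|p(d)(\nabla d-\xi)\|_{L^4(B_2(x))}.
\]

\begin{prop}\label{unif}
We have $\|\phi\|_{L^\infty(\Omega)}\le C\mu_\varepsilon+\Oe$.
\end{prop}

\begin{proof}
If $B_2(x)\subset\Omega$ and $\psi\in H^1_0(B_2(x))$, then for every constant vector $\xi$,
\begin{equation}\label{local}
\Lambda(\psi)=\int(\nabla d-\xi)\cdot\big(p(d)\nabla\psi+p'(d)\psi\nabla d\big)\md x .
\end{equation}
Hence $|\Lambda(\psi)|\le C\mu_\varepsilon\|\psi\|_{H^1}$. If $B_2(x)\not\subset\Omega$, then $p(d)$ and $p'(d)$ are $\Oe$ on $B_2(x)$.

Let $x_0\in\Omega$ and $w(x)=e^{-\theta|x-x_0|}$. By \eqref{lin} we have the Agmon identity
\[
\mathcal B(w\phi,w\phi)=\Lambda(w^2\phi)+\theta^2\int_\Omega\sigma w^2\phi^2\md x .
\]
Fix $\theta=\theta(a,m)>0$ so small that the last term is absorbed by the left side. A partition of unity subordinate to the discs $B_2(j)$, $j\in\mathbb Z^2$, together with $\sum_jw(j)\le C$, gives
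\[
|\Lambda(w^2\phi)|\le(C\mu_\varepsilon+\Oe)\|w\phi\|_{H^1(\Omega)}.
\]
Therefore $\|w\phi\|_{H^1(\Omega)}\le C\mu_\varepsilon+\Oe$.

By \cite[Theorem~8.17]{GT}, a solution of $-\operatorname{div}(\sigma\nabla\phi)+q\phi=f-\operatorname{div}F$ in $B_2$ satisfies
\[
\sup_{B_1}|\phi|\le C\big(\|\phi\|_{L^2(B_2)}+\|f\|_{L^2(B_2)}+\|F\|_{L^4(B_2)}\big).
\]
In view of \eqref{local}, the desired bound holds at every $x_0$ with $d(x_0)\ge-T$. In the rest of $\Omega$ we have $v=\Oe$ and $0\le u\le M:=\max_{\{d=-T\}}u$. The last inequality follows by testing the equation of $u$ with $(u-M)_+\one_{\{d<-T\}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]\ \\
\emph{Step 1. Sufficiency.} Suppose that $b(r)\to0$, and fix $N>0$. The discs $B_2(x)$ with $|d(x)|\ge N$ contribute at most $Ce^{-cN}$ to $\mu_\varepsilon$. If $|d(x)|<N$, there is an affine function $l$ with unit gradient $\xi$ such that
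\[
|d-l|\le(N+3)\,b((N+3)\varepsilon)\quad\text{in }B_3(x).
\]
Integrate the identity $|\nabla d-\xi|^2=2\xi\cdot\nabla(l-d)$ by parts against a cut-off function. This shows that $\nabla d-\xi\to0$ in $L^2(B_2(x))$, and hence in $L^4(B_2(x))$, uniformly in such $x$. So $\mu_\varepsilon\to0$, and Proposition~\ref{unif} gives \eqref{K1}.

If $\Gamma$ is $C^{1,\alpha}$, then $\nabla d(y)$ is almost everywhere the inner normal at the point of $\Gamma$ nearest to $y$. Its oscillation in $B_2(x)$ is thus $\mathcal O(\varepsilon^\alpha(1+|d(x)|))$, and $\mu_\varepsilon=\mathcal O(\varepsilon^\alpha)$.

\smallskip\noindent
\emph{Step 2. Blow-up limits.} Suppose that \eqref{K1} holds. Take $\varepsilon_j\to0$ and points $x_j$ with $d(x_j)$ bounded, and translate $x_j$ to the origin. Along a subsequence, $d\to d_\infty$ and $u\to U(d_\infty)$ locally uniformly. The set $Z=\{d_\infty=0\}$ is non-empty, and $|d_\infty|=\operatorname{dist}(\cdot,Z)$. We claim that either $d_\infty\equiv0$, or $d_\infty$ is affine with unit gradient.

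For every constant $\beta$, Caccioppoli's inequality gives
\[
\int_{B_r}|\nabla u|^2\le C\int_{B_{2r}}\big(r^{-2}|u-\beta|^2+|u-\beta|\big).
\]
So we may assume that $\sigma\nabla u\rightharpoonup J$ in $L^2_{\rm loc}$, with $\operatorname{div}J\in L^\infty$. Taking $\beta=A$ shows that $J=0$ in the interior of $Z$.

On each component of $\R^2\setminus Z$, the function $U(d_\infty)$ solves the equation of the corresponding material. Hence $d_\infty$ is smooth there, $|\nabla d_\infty|=1$, and \eqref{ode} gives $\Delta d_\infty=0$. Thus $|\nabla^2d_\infty|^2=\frac12\Delta|\nabla d_\infty|^2=0$. Being affine on the component and zero on its boundary, $d_\infty$ forces the component to be a half-plane. On it, $J=p(d_\infty)\nabla d_\infty$.

Across the boundary line of such a half-plane lies either a strip contained in $Z$, or a second component. The normal component of $J$ cannot jump, and $p(0)>0$. So the second case occurs, with the same $\nabla d_\infty$ on both sides. This proves the claim.

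\smallskip\noindent
\emph{Step 3. Necessity.} The case $d_\infty\equiv0$ cannot occur. Otherwise, by continuity, we could find new centers $x_j'$ with $\sup_{B_1(x_j')}|d|=1/2$, and a limit around them would violate the claim. So every blow-up limit centered on $\Gamma$ is linear with unit gradient. Choosing $x_j\in\Gamma$ that nearly realize $b(\varepsilon_j)$, we conclude that $b(r)\to0$.
\end{proof}

\section{Energy estimates}

\subsection{A weighted one-dimensional problem}
Let $q_0=3U^2-1$ for $t>0$ and $q_0=a$ for $t<0$, and put $\mathcal Q(f)=\int_\R(\sigma f'^2+q_0f^2)\md t$. We check in Appendix~\ref{app} that the constant \eqref{c3} is
\begin{equation}\label{c3var}
c_3=\sup_{f\in H^1(\R)}\Big(2\int_\R pf\md t-\mathcal Q(f)\Big).
\end{equation}

\begin{lem}\label{oneD}
Let $\rho\ge1$ and $k\in\R$ satisfy $|k|\rho\le1/2$. For every $f\in H^1(-\rho,\rho)$,
\[
\mathcal F_{k,\rho}(f):=\int_{-\rho}^\rho\big(\sigma f'^2+W(t,f)\big)(1-kt)\md t\ge c_1-c_2k-c_3k^2-C\rho^{-5/2}.
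\]
\end{lem}

\begin{proof}
All constants in this proof depend only on $a,m$. Since $\mathcal F_{k,\rho}\ge0$, we may assume that $\rho$ is large. We may also take for $f$ the non-negative minimizer. Put $\psi=f-U$. Half of the first variation at $U$ in the direction $\psi$ is
\[
\int_{-\rho}^\rho(p\psi)'(1-kt)\md t=k\int_{-\rho}^\rho p\psi\md t+\mathcal O(e^{-c\rho})\|\psi\|_{H^1}.
\]
The proof of \eqref{lin} applies unchanged with the weight $1-kt\in[\frac12,\frac32]$. It shows that this quantity is at least $c\|\psi\|_{H^1}^2$ in modulus. Hence $\|\psi\|_{H^1}\le C/\rho$, and expanding the functional gives
\[
\mathcal F_{k,\rho}(f)=c_1-c_2k+2k\int_{-\rho}^\rho p\psi\md t+\int_{-\rho}^\rho(\sigma\psi'^2+q_0\psi^2)(1-kt)\md t+\mathcal O(\rho^{-3}).
\]
Choose $r\in[\sqrt\rho,2\sqrt\rho]$ with $\psi(r)^2+\psi(-r)^2\le C\rho^{-5/2}$. Let $\tilde\psi\in H^1(\R)$ equal $\psi$ on $[-r,r]$, vanish for $|t|\ge r+1$, and be affine in between. For $|t|>r$ we have $q_0>0$ and $p\le Ce^{-c|t|}$. For $|t|\le r$ we have $|kt|\le\rho^{-1/2}$. So the two integral terms add up to at least
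\[
2k\int_\R p\tilde\psi\md t+\mathcal Q(\tilde\psi)-C\rho^{-5/2}.
\]
By \eqref{c3var} and homogeneity, this is at least $-c_3k^2-C\rho^{-5/2}$.
\end{proof}

\subsection{Upper bound}
Here $\Gamma$ is only rectifiable. We prove that
\begin{equation}\label{UB}
\G(u)\le c_1L-2\pi\chi c_2-c\,\varpi+\Oe .
\end{equation}

\noindent\emph{Step 1. Two non-negative defects.} The coarea formula gives $\G(v)=\int_{-T}^TE\ell\md t+\Oe$. Therefore
\[
R_\varepsilon=\int_{-T}^TE\,D\md t+\G(v)-\G(u)+\Oe .
\]
Put $X=\|\phi\|_{H^1(\Omega)}$. Lemma~\ref{parallel} and \eqref{gap} give
\begin{equation}\label{defects}
\int_{-1}^1D\md t+X^2\le CR_\varepsilon+\Oe .
\end{equation}
Moreover, if $\psi\in H^1(\Omega)$ is supported in $\{|d|\le8\}$, then by \eqref{lin},
\begin{equation}\label{Hm1}
\Big|\int\nabla d\cdot\nabla\psi\md x\Big|=\big|\mathcal B\big(\phi,\psi/p(d)\big)\big|\le CX\|\psi\|_{H^1}.
\end{equation}

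\noindent\emph{Step 2. Comparison with half-planes.} Fix a radial function $0\le\eta\in C_c^\infty(B_1(0))$ with integral one, positive on $\overline{B_{3/4}(0)}$. Put
\[
H(t)=\int_{\{y_2<t\}}\eta(y)\md y,\qquad \Psi=\eta*\one_{\Omega_1}-H(d).
\]
The function $H'$ is even, has integral one, and is supported in $[-1,1]$. The function $\Psi$ vanishes where $|d|\ge1$. We claim that
\begin{equation}\label{Psi}
\|\Psi\|_{H^1}\le CX .
\end{equation}

Let $\{x_j\}$ be a maximal $1$-separated subset of $\Gamma$. The discs $B_2(x_j)$ cover $\{|d|<1\}$, and the discs $B_8(x_j)$ have bounded overlap. Let $\psi_j\in H^1_0(B_8(x_j))$ be such that $d-\psi_j$ is harmonic in $B_8(x_j)$, and put $\mu_j=\|\nabla\psi_j\|_{L^2}$. By \eqref{Hm1} and Poincar\'e's inequality,
\[
\sum_j\mu_j^2=\int\nabla d\cdot\nabla\sum_j\psi_j\md x\le CX\Big(\sum_j\mu_j^2\Big)^{1/2}.
\]
Hence $\sum_j\mu_j^2\le CX^2$.

Let $l_j$ be the affine function given by Lemma~\ref{rigid} for $d$ in $B_8(x_j)$. Since $\eta$ is radial, $\eta*\one_{\{l_j>0\}}=H(l_j)$. Thus
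\[
\Psi=\eta*\big(\one_{\{d>0\}}-\one_{\{l_j>0\}}\big)+\big(H(l_j)-H(d)\big).
\]
By that lemma, both terms have norm at most $C\mu_j$ in $H^1(B_2(x_j))$. Summing the squares proves \eqref{Psi}.

\smallskip\noindent
\emph{Step 3. Oscillation of the tangent.} Let $n=i\tau$ be the inner normal, and consider
\[
I=\int_\Gamma\int_{\R^2}\eta(y-z(s))\,|n(s)-\nabla d(y)|^2\md y\md s .
\]
Green's formula for rectifiable Jordan curves gives
\[
\int_\Gamma\eta(y-z(s))\,n(s)\md s=\nabla(\eta*\one_{\Omega_1})(y).
\]
Since $n$ and $\nabla d$ are unit vectors,
\begin{align*}
I&=2L-2\int\nabla d\cdot\nabla(\eta*\one_{\Omega_1})\md y\\
&=2L-2\int H'\ell\md t-2\int\nabla d\cdot\nabla\Psi\md y
=2\int H'D\md t-2\int\nabla d\cdot\nabla\Psi\md y .
\end{align*}
The last equality uses $\int H'=1$ and $\int tH'=0$. By \eqref{Hm1}, \eqref{Psi} and \eqref{defects}, we get $I\le CR_\varepsilon+\Oe$.

If $|r|\le1/4$ and $y\in B_{1/2}(z(s))$, then both $\eta(y-z(s))$ and $\eta(y-z(s+r))$ are at least $c$. Integrate the inequality
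\[
|\tau(s+r)-\tau(s)|^2\le2|n(s+r)-\nabla d(y)|^2+2|n(s)-\nabla d(y)|^2
\]
over these $y$, and then over $s$. We obtain $\|\tau(\cdot+r)-\tau\|_{L^2}^2\le CI$. The triangle inequality extends this to $|r|\le1$. Hence $\varpi\le CI$, which proves \eqref{UB}.

\subsection{Lower bound}
Let $\Gamma$ be $K$-chord-arc, and use the notation of Section~\ref{coord}. For almost every $s\in S$ we have $\lambda\ge1/2$ and $|k|\rho\le1/8$. The function $f_s=u(\Phi(s,\cdot))$ is continuous on $(-\rho(s),\rho(s))$. It is smooth for $t\ne0$, with $|f_s'|\le|\nabla u|\circ\Phi$. The area formula and Lemmas~\ref{chart} and~\ref{oneD} give
\[
\G(u)\ge\int_S\lambda\,\mathcal F_{k/\lambda,\rho}(f_s)\md s
\ge\int_S\Big(c_1\lambda-c_2k-c_3\frac{k^2}\lambda-C\rho^{-5/2}\Big)\md s .
\]
By Lemma~\ref{chart}(1), $R_\varepsilon=\int_\Gamma(c_1-c_2k)\md s-\G(u)$. Since $LT^{-5/2}=\mathcal O(\varepsilon^{3/2})$, we find
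\begin{multline}\label{LB}
R_\varepsilon\le\int_{\Gamma\setminus S}(c_1+|c_2|g^*)\md s\\
+\int_S\Big(\frac{c_1}2|\tau-\bt|^2+c_3\frac{k^2}\lambda+C_K(g^*)^{5/2}\Big)\md s+\mathcal O(\varepsilon^{3/2}).
\end{multline}

\subsection{Proof of Theorem~\ref{thmB} and Corollary~\ref{cor}}
Assertion (1) of the theorem follows from \eqref{UB} and \eqref{nontriv}. Both integrands in \eqref{LB} are at most $C_K(g^*)^2$, because $g^*>\delta$ outside $S$ and $g^*\le\delta$ on $S$. So \eqref{max} and \eqref{nontriv} give (2).

In the rest of this subsection we use the original variables. If \eqref{K2} holds, then $\omega(h)=o(h)$ by (1). Conversely, suppose that $\omega(h)=o(h)$. For all $s$ and all small $h$,
\[
1-\frac{|z(s+h)-z(s)|^2}{h^2}=\frac1{2h^2}\iint_{[s,s+h]^2}|\tau(x)-\tau(y)|^2\md x\md y\le\frac{\omega(h)}h .
\]
So all sufficiently short arcs are at most twice as long as their chords. By compactness and the injectivity of $z$, the interface is chord-arc. Then (1) and (2) give $R_\varepsilon\to0$, which proves (3).

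We turn to the corollary. A $C^{1,\alpha}$ interface is chord-arc, with $\omega(h)=\mathcal O(h^{2\alpha})$. For optimality, consider the arc with tangent $e^{i\vartheta(s)}$, where
\[
\vartheta(s)=\beta\sum_{j\ge1}2^{-j\alpha}\cos(2^js),\qquad 0\le s\le4\pi,
\]
and $\beta>0$ is so small that $|\vartheta|\le1/2$. This arc is a $C^{1,\alpha}$ graph, and we complete it to a $C^{1,\alpha}$ Jordan curve. For $h=2^{-j}\pi$, Parseval's identity gives
\[
\int_0^{2\pi}|\vartheta(s+h)-\vartheta(s)|^2\md s\ge4\pi\beta^2\,2^{-2j\alpha}.
\]
Since $\omega$ is monotone, $\liminf_{h\to0}\omega(h)/h^{2\alpha}>0$. Theorem~\ref{thmB} now gives the first assertion.

If $\tau$ has bounded variation, then $\|\tau(\cdot+r)-\tau\|_{L^1}=\mathcal O(|r|)$. If $\tau$ has no jump, uniform continuity gives $\omega(h)=o(h)$. If it jumps at $s_0$, integration over $(s_0-h,s_0)$ gives $\liminf_{h\to0}\omega(h)/h>0$. This proves the second assertion.\qed

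\subsection{Proof of Theorem~\ref{thmC}}
If $\tau\notin H^1$, its difference quotients cannot stay bounded in $L^2$ along any sequence $h\to0$. So $\omega(h)/h^2\to\infty$, and Theorem~\ref{thmB}(1) gives $R_\varepsilon/\varepsilon\to\infty$.

Suppose that $\tau\in H^1$, so that $\Gamma$ is $C^1$ and chord-arc. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ of the original interface. In the original variables, $\hat\tau$ is the centered average of $\tau$ over arcs of length $\varepsilon$. Hence $\hat\tau\to\tau$ in $H^1$ and uniformly. Also $\|\hat\tau-\tau\|=o(\varepsilon)$: the averaging error is $\mathcal O(\varepsilon^2)$ for a smooth function, it is at most $\varepsilon\|f'\|$ for any $f\in H^1$, and smooth functions are dense. In the dilated variables, these facts and \eqref{gpoint} give
\begin{equation}\label{H2}
\|\varepsilon^{-1}k(\cdot/\varepsilon)-\kappa\|\to0,\qquad\int_\Gamma|\tau-\bt|^2\md s=o(\varepsilon),\qquad\sup g^*=\mathcal O(\sqrt\varepsilon).
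\end{equation}
For the last bound we used $\int_\Gamma|\tau'|^2\md s=\varepsilon\|\kappa\|^2$ and the Cauchy-Schwarz inequality.

In particular $S=\Gamma$ and $\lambda\to1$ uniformly. By \eqref{max}, $\int(g^*)^{5/2}\md s=\mathcal O(\varepsilon^{5/4})$. So \eqref{LB} yields
\[
\limsup_{\varepsilon\to0}R_\varepsilon/\varepsilon\le c_3\|\kappa\|^2 .
\]

For the reverse inequality, let $r=\varepsilon^{-1/4}$, so that $2r<\inf\rho$. By Lemma~\ref{chart}, \eqref{bilip} and invariance of domain, $\Phi$ is a locally bi-Lipschitz homeomorphism from $\Gamma\times(-2r,2r)$ onto a neighborhood of $\Gamma$. Let $\tilde U$ be the continuous function equal to $U$ on $[-r,r]$, equal to $\one_{\{t>0\}}$ for $|t|\ge r+1$, and affine in between. Fix $V\in C_c^\infty(\R)$ and a smooth function $\zeta$ of the original arc length. Define $w\in H^1(\Omega)$ by
\[
w(\Phi(s,t))=f(s,t):=\tilde U(t)-\varepsilon\zeta(\varepsilon s)V(t)
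\]
in this neighborhood, and by $w=\one_{\Omega_1}$ elsewhere. Then
\[
|\nabla w|^2\circ\Phi=(\partial_tf)^2+(\lambda-tk)^{-2}\big(\partial_sf-(\tau\cdot\bn)\partial_tf\big)^2 .
\]
We have $\partial_sf=\mathcal O(\varepsilon^2)V$ and $|\tau\cdot\bn|\le|\tau-\bt|$. By \eqref{H2}, the last term contributes $o(\varepsilon)$ to $\G(w)$. Expanding the other terms around $U$, with the Jacobian $\lambda-tk$, we get
\[
\G(w)=\int_\Gamma\Big(c_1\lambda-c_2k-2\varepsilon\zeta(\varepsilon s)k\int_\R pV\md t+\varepsilon^2\zeta(\varepsilon s)^2\mathcal Q(V)\Big)\md s+o(\varepsilon).
\]
Since $\G(u)\le\G(w)$, Lemma~\ref{chart}(1) and \eqref{H2} imply
\[
\liminf_{\varepsilon\to0}R_\varepsilon/\varepsilon\ge2\langle\zeta,\kappa\rangle\int_\R pV\md t-\|\zeta\|^2\mathcal Q(V).
\]
Let $\zeta\to\kappa$ in $L^2$, and take the supremum over $V$. By \eqref{c3var}, the right side becomes $c_3\|\kappa\|^2$.\qed

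\section{Concluding remarks}

\subsection{Corners}
For a polygon, Theorem~\ref{thmB} shows that $R_\varepsilon$ stays between two positive constants. So corners always lower the energy below the value obtained by treating them as point masses of curvature. We have not determined the contribution of a corner as a function of its angle. The analogous question in surface superconductivity is discussed in \cite{CG,CGK}.

\subsection{Higher dimensions}
The argument of Section~3 does not depend on the dimension. Lemmas~\ref{parallel} and~\ref{chart}(1) are planar, and in higher dimensions the second term of the energy is no longer topological. We leave the optimal regularity in that case open.

\appendix
\section{Computation of the constants}\label{app}

Let $P(t)=\int_t^\infty E$ for $t>0$, and $P(t)=-\int_{-\infty}^tE$ for $t<0$. We have $U'=(1-U^2)/\sqrt2$ for $t>0$ and $U'=m\gamma U$ for $t<0$. Hence
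\[
P=\tfrac{\sqrt2}3(1-U)^2(2+U)\quad(t>0),\qquad P=-\gamma U^2\quad(t<0).
\]
The formulas \eqref{c12} follow from $c_1=P(0_+)-P(0_-)$ and
\[
c_2=\int_\R P\md t=\frac23\int_A^1\frac{(1-U)(2+U)}{1+U}\md U-\frac{A^2}{2m}.
\]

To evaluate the supremum in \eqref{c3var}, write $f=U'y$ on each half-line. By density we may restrict to those $f\in H^1(\R)$ for which $y$ is constant near $+\infty$ and near $-\infty$. On each half-line, $(\sigma U'')'=q_0U'$. Integrating by parts, with $y'$ taken separately on the two half-lines, we obtain
\[
\mathcal Q(f)=\frac12\int_\R Ey'^2\md t+(\sqrt2A+\gamma)f(0)^2,\qquad
2\int_\R pf\md t=\int_\R Py'\md t+2\beta_0f(0),
\]
where
\[
\beta_0=\frac12\Big(\frac{P(0_+)}{U'(0_+)}-\frac{P(0_-)}{U'(0_-)}\Big)=\frac{(1-A)(2+A)}{3(1+A)}+\frac A{2m}.
\]
The number $f(0)$ and the compactly supported function $y'\in L^2(\R)$ can be chosen independently. So the supremum equals
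\[
\int_\R\frac{P^2}{2E}\md t+\frac{\beta_0^2}{\sqrt2A+\gamma}.
\]
The negative half-line contributes $A^2/(8m^2\gamma)$ to the integral. The positive half-line contributes
\[
\frac{\sqrt2}9\int_A^1\frac{(1-U)(2+U)^2}{(1+U)^3}\md U=\frac{\sqrt2\,(1-A)^2(5+4A)}{36(1+A)^2}.
\]
The total is the constant \eqref{c3}.

\end{document}
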